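\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bdd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Unknotting tunnels, genus and volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a knot of genus $g$ with an unknotting tunnel, and let $N$ be the dimension of its knot Floer homology in the top Alexander grading. We show that $N$ is the number of times a certain letter occurs in the relator given by the tunnel, and that the exterior of $K$ is a Dehn filling of a manifold built from at most $C(g+\log N)$ tetrahedra, where $C$ is a universal constant.

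So the tunnel number one knots with given $g$ and $N$ are fillings of finitely many manifolds, and the hyperbolic ones have volume at most $C(g+\log N)$. This extends to every genus the finiteness contained in the Goda--Teragaito conjecture. Both terms have the right order. In particular, there are tunnel number one knots of genus two with arbitrarily large volume.
\end{abstract}
\maketitle

\section{Introductory comments}

Goda and Teragaito \cite{GT} conjectured that a knot of genus one with an unknotting tunnel is either a $2$-bridge knot or one of a known family of satellites. Scharlemann and Thompson \cite{ST} proved this when their invariant $\rho$ is not $1$, and Scharlemann \cite{Sc} settled the remaining case. It follows that every hyperbolic knot of genus one and tunnel number one comes from surgery on a single link, the Borromean rings, and so has bounded volume. Classifications have since been found for the $(1,1)$-knots of genus two \cite{EMR}, and for the genus one fibered knots of tunnel number one in arbitrary $3$-manifolds \cite{BJK}.

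Two questions are left standing. Is there a similar finiteness in each genus? And, since a tunnel can be moved off a minimal genus Seifert surface \cite{ST}, how much does the tunnel tell us about that surface?

Take the second question first. A tunnel gives the knot group a presentation $\langle t,b\mid r\rangle$ in which $t$ generates the homology and $b$ is null-homologous. Rewrite $r$ as a cyclically reduced word in the letters $b_i=t^ibt^{-i}$. Let $w$ be the difference between the largest and smallest subscripts that occur. Let $N$ be the number of occurrences, with either sign, of the letter with the largest subscript. It is known that $w$ is twice the genus $g$ \cite{FST}, and that $N=1$ exactly when the knot is fibered \cite{Br}. We show (Theorem \ref{floer}) that
$$N=\dim \HFK(K,g).$$
For example, the knot $5_2$ has relator $b_1b_0^{-1}b_1b_2^{-1}b_1b_2^{-1}b_0^{-1}$, so $g=1$ and $N=2$. The formula holds because there is a minimal genus Seifert surface whose complement has a Heegaard diagram with just two curves, meeting in $N$ points. For $(1,1)$-knots such a count follows from \cite{GMM}. Pajitnov \cite{Pa} had found a two-curve diagram for some Seifert surface, with no control on its genus.

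The answer to the first question, as posed, is no. Already in genus two there are tunnel number one knots of arbitrarily large volume (Theorem \ref{example}). Our main result (Theorem \ref{main} and Corollary \ref{knots}) is that the number $N$ accounts for this failure. For each $g$ and $N$, the tunnel number one knots with these invariants are Dehn fillings of finitely many manifolds, and the hyperbolic ones satisfy
$$\vol(S^3-K)\le C\,\bigl(g+\log\dim\HFK(K,g)\bigr)$$
for a universal constant $C$. Thus knot Floer homology bounds the volume of every tunnel number one knot. Neither term can be replaced by one of smaller order. The argument is not confined to $S^3$: any fibered hyperbolic manifold of tunnel number one has volume at most a constant times $|\chi|$ of its fiber (Corollary \ref{fibered}). For comparison, Brittenham showed that the volume of a knot is bounded by its canonical genus but not by its free genus \cite{Bri}. We do not compute $C$, and we do not list the fillings that give knots in $S^3$.

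All of this comes from one observation about genus two surfaces, Lemma \ref{pants}. It allows the Seifert surface to be built one pair of pants at a time, in exactly $2g$ steps, and it shows that the complexities of these steps multiply to at most $N$. The device of lowering a height function where it is highest is borrowed from work of Hatcher \cite{Ha} and Irmer \cite{Ir} on complexes of homologous cycles. In genus two such a complex is a tree \cite{BBM}. We do not use that fact, but it lies behind the lemma.

\bigskip

The following conventions hold throughout.
\begin{enumerate}
\item $\Sigma$ is a closed oriented surface of genus two with a fixed hyperbolic metric. In Sections 2 to 5, essential curves on $\Sigma$ are taken to be geodesics. Geometric intersection number is written $i(\cdot,\cdot)$, and Dehn twists are written $T_c$.

\item $\iota$ is the hyperelliptic involution. It is an isometry that preserves every simple closed geodesic and exchanges the two sides of every non-separating one \cite{HS}. Two distinct disjoint non-separating curves on $\Sigma$ are independent in homology.

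\item A \emph{meridian} of a handlebody or compression body is an essential curve in its boundary that bounds a disk. Floer homology has $\Z/2$ coefficients.
\end{enumerate}

\section{Height functions on a genus two surface}

Fix a surjection $\phi:\pi_1\Sigma\to\Z$ and a simple closed geodesic $r$ with $\phi(r)=0$. Let $\wt\Sigma$ be the infinite cyclic cover, let $t$ generate its deck group, and fix a lift $\wt r$ of $r$. We identify subarcs of $\wt r$ with their images in $r$.

\begin{defin}
Let $z$ be a union of disjoint non-separating simple closed geodesics, none equal to $r$. A \emph{height function} with \emph{wall} $z$ is a locally constant integer valued function $h$, defined on the complement of the preimage of $z$ in $\wt\Sigma$, which jumps across each lift of each curve of $z$ and satisfies $h(tx)=h(x)+1$.
\end{defin}

Each component of $\Sigma-z$ lifts homeomorphically to $\wt\Sigma$. Each curve of $z$ has a high side and a low side, and the size of the jump is its \emph{weight}. If $z$ is a single curve then its weight is $1$, since $\phi$ is onto.

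The \emph{width} of $h$ is the difference between its largest and smallest values on $\wt r$. It is positive exactly when $r$ crosses $z$, and in that case $z$ cuts $r$ into arcs. Call such an arc a \emph{cap} if both its ends lie on high sides, and a \emph{cup} if both lie on low sides. The arcs on which $h|_{\wt r}$ is largest are the \emph{top arcs}. They are caps, and the arcs on which $h|_{\wt r}$ is smallest are cups. Since $\iota$ preserves $r$ and exchanges high and low sides, it exchanges caps and cups.

Let $Y$ be $\Sigma$ cut open along $z$. For a cap $e$, let $X_e$ be a thin regular neighborhood in $Y$ of the union of $e$ and the circles of $\bdd Y$ that it meets. This is a pair of pants. Its boundary is essential, because geodesics form no bigons.

\begin{lemma}\label{pants}
Suppose $h$ has positive width. Then there is a pair of pants $X\subset\Sigma$, bounded by three non-separating geodesics, such that
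\begin{enumerate}
\item $\Sigma=X\cup\iota X$ and $z\subset\bdd X=X\cap\iota X$;
\item every cap lies in $X$ and every cup lies in $\iota X$;
\item $X_e$ is isotopic to $X$ for every cap $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cap $e$. Then $\iota e$ is a cup. The two arcs are disjoint in $Y$, since $r$ is simple, and they meet different circles of $\bdd Y$. So $X_e$ and $\iota X_e$ are disjoint in $Y$.

Push these pants off $\bdd Y$. Since $\chi(\Sigma)=-2$, their complement in $\Sigma$ consists of three annuli with non-isotopic cores. No annulus has both ends on the same pair of pants, for its image under $\iota$ would be a different annulus with an isotopic core. So each annulus joins $X_e$ to $\iota X_e$, and its core is non-separating. Let $X$ be the geodesic pair of pants isotopic to $X_e$. Each curve of $z$ misses both pants, so it is one of the three cores. This proves (1).

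Any cap $e'$ misses $\iota e$ and the low sides of $z$, so we may assume it misses $\iota X_e$. The complement of $\iota X_e$ in $Y$ consists of a copy of $X$ and perhaps some collars of circles in $\bdd Y$. Since $e'$ is essential, it can be properly isotoped in $Y$ into $X$. Since it is a geodesic, it already lies in $X$. Then $X_{e'}$ is an essential pair of pants inside $X$, so it is isotopic to $X$. Applying $\iota$ gives the statement about cups.
\end{proof}

\begin{lemma}\label{lower}
Let $h'$ be obtained from $h$ by subtracting $1$ on the preimage of $X$. Then $h'$ is a height function whose wall lies in $\bdd X$. On $\wt r$, its minimum equals that of $h$ and its maximum is one less than that of $h$.
\end{lemma}

\begin{proof}
The wall of $h'$ consists of those curves of $\bdd X$ across which $h'$ jumps. None of them is $r$, since $r$ crosses $z\subset\bdd X$. The arcs on which $h$ is largest are caps, so they lie in $X$ and are lowered. The arcs on which $h$ is smallest are cups, so they lie in $\iota X$ and are not. No value drops by more than one.
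\end{proof}

Start with a height function $h_0$ of width $w\ge1$ and apply Lemma \ref{lower} repeatedly. We obtain height functions $h_0,h_1,\dots,h_w$ with walls $z_0,\dots,z_w$, where $h_j$ has width $w-j$. For $j<w$ we also obtain pants $X_j$ and a pants decomposition $P_j=\bdd X_j$, which contains both $z_j$ and $z_{j+1}$. The last wall $z_w$ is disjoint from $r$. We call this sequence the \emph{descent} from $h_0$.

\begin{prop}\label{count}
There are positive integers $m_0,\dots,m_{w-1}$, whose product is at most the number of top arcs for $h_0$, such that
$$i(P_j,P_{j+1})\le 4m_j\quad(0\le j<w-1),\qquad i(P_{w-1},r)\le 2m_{w-1}.$$
\end{prop}

\begin{proof}
Let $n_j$ be the number of top arcs for $h_j$, and let $\mu$ be the maximum of $h_j$ on $\wt r$. The function $h_{j+1}$ takes its maximum $\mu-1$ on the top arcs for $h_j$, at the points over $\iota X_j$ where $h_j=\mu-1$, and nowhere else.

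Suppose $j<w-1$, and let $e$ be a top arc for $h_{j+1}$. The segments of $e$ that lie in $X_j$ are then precisely the top arcs for $h_j$ contained in $e$. We claim there is at least one. If not, then $e\subset\iota X_j$, and Lemma \ref{pants}(3) gives $X_{j+1}=\iota X_j$. So every cap for $h_{j+1}$ lies in $\iota X_j$. But some cap for $h_{j+1}$ contains a top arc for $h_j$, and that arc lies in $X_j$. This contradiction proves the claim.

Choose $e$ to contain as few top arcs for $h_j$ as possible, and let $m_j\ge1$ be their number. Then $n_j\ge m_jn_{j+1}$. The interior of $e$ crosses $P_j$ at most $2m_j$ times. The curves of $P_{j+1}$ are isotopic to $\bdd X_e$, which runs twice along $e$ and is otherwise parallel to curves of $z_{j+1}\subset P_j$. Hence $i(P_j,P_{j+1})\le4m_j$.

Finally, $h_w$ is constant on $\wt r$, so $r\cap X_{w-1}$ consists exactly of the top arcs for $h_{w-1}$. Take $m_{w-1}=n_{w-1}$.
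\end{proof}

\section{Manifolds with a single tunnel}

Let $V$ be a handlebody with boundary $\Sigma$, and let $M$ be obtained from $V$ by attaching a $2$-handle along $r$. Assume that $r$ intersects every meridian of $V$. This holds whenever $M$ is irreducible with incompressible boundary, so it holds for hyperbolic manifolds and for exteriors of non-trivial knots. In the case of a knot, $V$ is the exterior of the knot together with its tunnel, and $r$ is the meridian of the tunnel. Fix a surjection $\phi:\pi_1M\to\Z$. We also write $\phi$ for its pullbacks to $V$ and $\Sigma$.

Choose a basis $t,b$ of $\pi_1V$ with $\phi(t)=1$ and $\phi(b)=0$. The kernel of $\phi$ is free on the elements $b_i=t^ibt^{-i}$, and we define $w$ and $N$ from the word $r$ as in the introduction.

These numbers do not depend on the basis. By Nielsen's theorem that $\operatorname{Out}(F_2)=GL_2(\Z)$, any two such bases are related by conjugation, by inverting $b$, and by replacing $t$ with $tb^k$. The first two changes clearly have no effect. The last fixes $b_0$ and conjugates each $b_i$, $i\ge1$, by a word in $b_1,\dots,b_{i-1}$. If we shift $r$ so that its smallest subscript is $0$, we see that this too preserves $w$ and $N$.

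Every primitive class in $H^1(V)$ is dual to a non-separating disk. If $D$ is a disk dual to $\phi$, then its lifts cut the infinite cyclic cover $\wt V$ into solid tori $W_i$, $i\in\Z$, with $tW_i=W_{i+1}$. Assigning the value $i$ to $\wt\Sigma\cap W_i$ gives a height function with wall $\bdd D$.

\begin{lemma}\label{reduced}
There are disjoint disks $D_t,D_b$ cutting $V$ into a ball, with $D_t$ dual to $\phi$, such that the word read off by $r$ as it crosses these disks is cyclically reduced.
\end{lemma}

\begin{proof}
Choose $D_t$ dual to $\phi$ so that its height function $h_0$ has the least possible width. Then choose $D_b$ so that $i(\bdd D_b,r)$ is as small as possible.

Suppose the word contains $b^{\pm1}b^{\mp1}$. In the $4$-punctured sphere $\Sigma-(\bdd D_t\cup\bdd D_b)$, some arc of $r$ then has both ends on the same copy of $\bdd D_b$. This arc cuts off an annulus containing one other boundary circle. That circle is not the other copy of $\bdd D_b$, since the two copies carry equally many endpoints. So it is a copy of $\bdd D_t$. Surgery of $D_b$ along the arc now gives a new choice of $D_b$ that meets $r$ fewer times, a contradiction.

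Suppose the word contains $t^{\pm1}t^{\mp1}$. Then some cap or cup for $h_0$ misses $\bdd D_b$, and by applying $\iota$ we may assume it is a cap $e$. The curves of $\bdd X_e$ can be made disjoint from both disks, so $P_0$ consists of meridians. Now follow the descent from $h_0$. If a wall $z_j$ consists of two or more meridians, then their disks cut $V$ into balls. In that case $P_j$, and hence $z_{j+1}$, again consists of meridians. So either some $z_j$ with $j\ge1$ is a single meridian, or $z_w$ consists of meridians. The first possibility gives a disk dual to $\phi$ of smaller width. The second gives a meridian disjoint from $r$. Both have been excluded.
\end{proof}

From now on we use these disks and the basis $t,b$ dual to them. Set $\alpha=\bdd D_t$, let $h_0$ be the corresponding height function, and consider the descent from $h_0$. Since the word is cyclically reduced, every cap and every cup crosses $\bdd D_b$. Therefore
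\begin{equation}\label{dictionary}
\text{$h_0$ has width $w\ge1$ and has at most $N$ top arcs.}
\end{equation}
Normalize $h_0$ so that its values on $\wt r$ run from $0$ to $w$. Let $\wt b$ be the lift of $\bdd D_b$ lying in the region $\{h_0=w\}$. Then $|\wt b\cap\wt r|=N$.

\section{Building a Seifert surface from the relator}

In this section $M$ is the exterior of a non-trivial knot $K\subset S^3$ of genus $g$, with the given tunnel, and $\wt M$ is its infinite cyclic cover. We will see that the pants of the descent fit together to form a minimal genus Seifert surface. The first step uses \cite[Proposition 4.2]{ST}, which says that the tunnel can be slid and isotoped off some minimal genus Seifert surface.

\begin{lemma}\label{upper}
$w\le2g$.
\end{lemma}

\begin{proof}
By the result just quoted, there is an incompressible surface $R\subset V$ of genus $g$, dual to $\phi$, whose boundary is a single curve disjoint from $r$. A lift $\wt R$ divides $\wt V$ into a lower part $\wt V_-$ and an upper part $\wt V_+$. Using base points far out on the two ends of the line that covers $t$, regard their fundamental groups as subgroups $L_-$ and $L_+$ of the free group on the $b_i$.

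Let $p$ be the largest subscript that occurs in an element of $L_-$, and let $q$ be the smallest that occurs in an element of $L_+$. Some lift of $r$ lies in $\wt V_+\cap t\wt V_-$, so $w\le p+1-q$.

Choose $k$ so large that $\wt R$ lies in $W_{-k}\cup\dots\cup W_k$ and misses the two end disks of this handlebody. Then $\wt R$ cuts the handlebody into pieces $B_-$ and $B_+$ with free fundamental groups. Counting Euler characteristics gives
$$\rank\pi_1B_-+\rank\pi_1B_+=2k+1+2g.$$
The group $L_-$ is carried into itself when all subscripts are lowered by one. So for each $i\le p$ it contains an element whose largest subscript is $i$. The groups
$$L_-\cap\langle b_j: j\le i\rangle,\qquad i=-k-1,\dots,p,$$
therefore increase strictly. By the Kurosh theorem, each is a free factor of the next. Since $L_-=\langle b_j:j<-k\rangle*\pi_1B_-$, it follows that $\rank\pi_1B_-\ge p+k+1$. Symmetrically, $\rank\pi_1B_+\ge k-q+1$. Adding these gives $p+1-q\le2g$.
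\end{proof}

Write $h=h_0$ and $h'=h_w$. By construction $h-w\le h'\le h$, and $h'=0$ on $\wt r$. Sets defined by inequalities in these functions will be understood to be closed. Let
$$A=\{h\le w-1,\ h'\ge0\}\subset\wt\Sigma .$$

\begin{prop}\label{surface}
The last wall $z_w$ is a single curve $\lambda$, and $w=2g$. The surface $A$ is connected and has genus $g$. Its boundary consists of one lift $\wt\alpha$ of $\alpha$ and one lift $\wt\lambda$ of $\lambda$.
\end{prop}

\begin{proof}
Let $U_j=\{h_j\le w-1-j\}$. Then $U_{j+1}$ is obtained from $U_j$ by removing the lift of $\iota X_j$ on which $h_j=w-1-j$. Since $A$ is the closure of $U_0-U_w$, it is a union of $w$ pairs of pants, and $\chi(A)=-w$.

The boundary of $U_0$ is a lift $\wt\alpha$ of $\alpha$. The boundary of $U_w$ consists of $\ell$ lifts of curves of $z_w$, where $\ell$ is the sum of the weights of $z_w$. None of these is $\wt\alpha$, since $r$ crosses $\alpha$ but not $z_w$. So $A$ has $1+\ell$ boundary circles.

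The wall $z_w$ lies in $P_{w-1}$ and misses $r$, so it has at most two curves. These are independent in homology. A component of $A$ not containing $\wt\alpha$ would lie on the high side of each of its boundary circles, and so would give a non-trivial relation among the curves of $z_w$. Hence $A$ is connected.

Cap off $\wt\alpha$ with a lift of $D_t$, and join the other $\ell$ circles to $\bdd\wt M$ by annuli. The resulting surface separates the two ends of $\wt M$, so its projection represents a generator of $H_2(M,\bdd M)$. Its boundary circles project to longitudes of $K$, since they are essential in $\bdd M$ and are killed by $\phi$. Capping these off gives a map of a closed connected surface, of Euler characteristic $1-w+\ell$, that represents a generator of $H_2$ of the $0$-surgery on $K$. By theorems of Gabai (\cite[Corollary 6.18]{Ga1} and \cite[Corollary 8.3]{Ga3}), any such surface has genus at least $g$. Thus $w\ge2g+\ell-1$, and Lemma \ref{upper} forces $\ell=1$ and $w=2g$.
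\end{proof}

We recall two facts from Juh\'asz's work \cite{Ju1,Ju2}. First, if $F$ is a Seifert surface of genus $g$, then $\HFK(K,g)$ is isomorphic to the sutured Floer homology of the complement of $F$. Second, suppose this complement is obtained from $S\times I$ by attaching one $2$-handle to each side, along non-separating curves in $S$. Then its sutured Floer homology is the homology of a complex generated by the intersection points of the two curves. The differential counts certain Whitney disks in $S$ joining points of opposite sign. No admissibility condition is needed, because $H_2$ of the complement is zero.

\begin{theorem}\label{floer}
Let $K\subset S^3$ be a non-trivial knot of genus $g$ with an unknotting tunnel. Then $K$ has a minimal genus Seifert surface, disjoint from the tunnel, whose complement has a sutured Heegaard diagram consisting of two curves that meet in $N$ points. Moreover
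$$\dim\HFK(K,g)=N.$$
\end{theorem}

\begin{proof}
Insert a collar, so that $M$ is the union of $V$, $\Sigma\times[0,1]$ and a $2$-handle attached along $r\times\{1\}$. Choose a smooth function $u$ on $\wt\Sigma$ with $u(tx)=u(x)+1$, and a small $\epsilon>0$. Let $\wt F$ be the union of
\begin{itemize}
\item the graph of $\frac12-\epsilon u$ over $A$;
\item the vertical annulus over $\wt\alpha$ that runs from the graph down to $\wt V$, together with the lift of $D_t$ that it meets;
\item the vertical annulus over $\wt\lambda$ that runs from the graph up to $\bdd\wt M$.
\end{itemize}
For $i>0$, the graph in $t^i\wt F$ lies strictly above the graph in $\wt F$ wherever both are defined. Also $t^iA$ misses $\wt\lambda$, and $A$ misses $t^i\wt\alpha$. So $t^i\wt F$ is disjoint from $\wt F$. Hence $\wt F$ projects to an embedded Seifert surface $F$. It has genus $g$, and it misses the $2$-handle, whose cocore is the tunnel.

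The complement of $F$ is the region $E$ between $\wt F$ and $t\wt F$. Let
$$S_0=\{h\le w,\ h'\ge0\}.$$
This surface contains both $\{h=w\}$ and $\{h'=0\}$, so it contains $\wt b$ and $\wt r$. The part of $E$ in the collar lies over $S_0$ and meets each vertical line in an interval. The lower end of this interval is on $\wt F$, except over $\{h=w\}$, where it is on $\wt V$. The upper end is on $t\wt F$, except over $\{h'=0\}$, where it is on $\wt\Sigma\times\{1\}$. Thus $E$ consists of $S_0\times I$, the solid torus $W_w$ attached below it along $\{h=w\}$, and a $2$-handle attached above it along $\wt r$.

Let $S$ be $S_0$ with the circle $t\wt\alpha$ capped off by a lift of $D_t$. The region $\{h=w\}$ together with this disk is a punctured torus, and $W_w$ is obtained from a collar of that punctured torus by attaching a $2$-handle along $\wt b$. So $E$ is obtained from $S\times I$ by attaching $2$-handles to opposite sides along $\wt b$ and $\wt r$, and the suture is $\wt\lambda\times I$. Both curves are non-separating in $S$. This is the required diagram.

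A Whitney disk from $x$ to $y$ would give a path in $\wt r$ from $x$ to $y$ that is homotopic in $S$, rel endpoints, into $\wt b$. Now $S$ lies in $\wt V$. So in the universal cover of $V$, a line covering $r$ would meet one lift of $D_b$ at both ends of the lifted path. Since $r$ reads a cyclically reduced word, this line meets each lift of $D_b$ at most once. Hence $x=y$, and the differential vanishes.
\end{proof}

\section{Bounding the volume}

We return to an arbitrary $M$ and $\phi$ as in Section 3. Let $d$ denote distance in the pants graph of $\Sigma$. The next lemma is a standard consequence of Teichm\"uller theory.

\begin{lemma}\label{log}
There is a constant $C_0$ with the following property. If $P$ is a pants decomposition of $\Sigma$ and $B$ is a multicurve with $i(P,B)\le n$, where $n\ge1$, then $B$ is contained in a pants decomposition $P'$ with $d(P,P')\le C_0(1+\log n)$.
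\end{lemma}

\begin{proof}
Cut $\Sigma$ along the curves of $P$ that $B$ does not cross, and keep these curves in $P'$. Regard each remaining piece that is not a pair of pants as a punctured surface. There are finitely many possible types, and on each piece the curves of $P$ and $B$ fill.

Place a unit square at each intersection point. This gives a flat structure in which the curves of $P$ are the cores of the horizontal cylinders and the curves of $B$ are the cores of the vertical ones. Every cylinder has height $1$ and circumference at most $n$. Follow the associated Teichm\"uller geodesic for time $\frac12\log n$ in each direction. At one end the cylinders around $P$ have modulus at least $1$, so the curves of $P$ have bounded hyperbolic length. At the other end the same is true of $B$, and there $B$ extends to a pants decomposition of bounded length.

Weil--Petersson distance is at most a constant times Teichm\"uller distance \cite{Li}. By Brock's theorem \cite{Bro}, assigning to each point a pants decomposition of bounded length is a quasi-isometry from the Weil--Petersson metric to the pants graph. The lemma follows.
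\end{proof}

\begin{theorem}\label{main}
There is a constant $C$ with the following property. Let $M$ be an irreducible manifold with incompressible boundary, obtained from a genus two handlebody by attaching a $2$-handle. Let $\phi:\pi_1M\to\Z$ be onto, and let $w$ and $N$ be the associated numbers. Then $M$ is a Dehn filling of a manifold that can be triangulated with at most $C(w+\log N)$ tetrahedra. If $M$ is hyperbolic, then
$$\vol(M)\le C(w+\log N).$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{log} to each of the pairs $(P_j,P_{j+1})$ and to the pair $(P_{w-1},r)$. By Proposition \ref{count} and \eqref{dictionary}, we obtain a path $Q_0,\dots,Q_L$ in the pants graph with $\alpha\subset Q_0$, $r\subset Q_L$ and
$$L\le\sum_{j=0}^{w-1}C_0(1+\log 4m_j)\le C_0\bigl((1+\log4)\,w+\log N\bigr).$$

The rest of the argument follows Agol \cite{Ag}. Write $M$ as the union of $V$, $\Sigma\times[0,L]$, and the compression body obtained from a further collar by attaching the $2$-handle along $r$. Drill out all the curves $Q_i\times\{i\}$. Also drill out the core of the solid torus obtained by cutting $V$ along $D_t$; this turns $V$ into the compression body determined by $\alpha$. Call the result $M^\circ$.

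The pairs of pants $(\Sigma-Q_i)\times\{i\}$ cut $M^\circ$ into $L+2$ pieces. A middle piece, with the pants in its boundary marked, is determined by an edge of the pants graph. An end piece is determined by a pants decomposition and one of its curves. The mapping class group has finitely many orbits on each of these kinds of data, so all pieces come from a fixed finite list.

Fix a triangulation of the pair of pants whose symmetries realize all twelve isotopy classes of homeomorphisms. Extend it, once and for all, over each piece on the list. All the gluing maps are then isotopic to simplicial ones. So $M^\circ$ has a triangulation with at most $C_1(L+2)$ tetrahedra, for a universal $C_1$. Since $w\ge1$, this proves the first statement.

Simplicial volume is at most the number of tetrahedra, does not increase under Dehn filling, and is proportional to hyperbolic volume \cite[Section 6.5]{Th}. The second statement follows after enlarging $C$.
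\end{proof}

Combining this with Proposition \ref{surface} and Theorem \ref{floer}, and doubling $C$, gives our extension of the Goda--Teragaito finiteness.

\begin{cor}\label{knots}
For each pair of positive integers $g$ and $N$ there is a finite collection of manifolds whose Dehn fillings include the exterior of every tunnel number one knot $K\subset S^3$ with genus $g$ and $\dim\HFK(K,g)=N$. If such a knot is hyperbolic, then
$$\vol(S^3-K)\le C(g+\log N).$$
\end{cor}

\begin{cor}\label{fibered}
Let $M$ be a hyperbolic manifold of tunnel number one, with one or two cusps. If $M$ fibers over the circle with connected fiber $F$, then $\vol(M)\le 2C\,|\chi(F)|$. For each value of $\chi(F)$, all such manifolds are Dehn fillings of finitely many manifolds.
\end{cor}

\begin{proof}
Let $\phi$ be the class of the fibration. Since $\ker\phi$ is finitely generated, the letters with largest and smallest subscripts each occur once in $r$ \cite{Br}. The translates of the relator then eliminate all but $w$ consecutive generators, so $\ker\phi$ is free of rank $w$. Thus $N=1$ and $w=1-\chi(F)\le2|\chi(F)|$.
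\end{proof}

Corollary \ref{fibered} is special to one tunnel. Punctured torus bundles have tunnel number at most two, and their volumes are unbounded.

\section{A sample construction}

The term $g$ in Corollary \ref{knots} has the right order. The $2$-bridge knot with Conway notation $[2,2,\dots,2]$, of length $2g$, is fibered of genus $g$. By \cite{La}, its volume grows linearly with $g$. In this section we show that the term $\log N$ also has the right order. The idea of producing large volume by repeated twisting on a Heegaard surface appears in Baker's work on Berge knots \cite{Ba}.

\begin{theorem}\label{example}
There are constants $a_1,a_2>0$ and, for all large $n$, hyperbolic knots $K_n\subset S^3$ of genus two and tunnel number one with
$$\vol(S^3-K_n)\ge a_1n,\qquad \log\dim\HFK(K_n,2)\le a_2n.$$
In particular, no finite collection of manifolds yields all the tunnel number one knots of genus two by Dehn filling.
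\end{theorem}

\begin{proof}
Let $H$ be a regular neighborhood of the figure-eight knot together with a tunnel. Let $V$ be its exterior, let $\Sigma=\bdd H$, and let $\delta$ be the meridian of the tunnel. By \cite[Proposition 4.2]{ST}, there is a punctured torus $F_0\subset V$ whose boundary $c$ is a longitude of the knot and is disjoint from $\delta$.

We may identify $H$ with $X\times I$, where $X$ is a pair of pants bounded by $c$ and two other curves $c_1,c_2$. We do this so that $\delta$ bounds the vertical disk over an arc from $c_1$ to $c_2$. Let $\sigma$ bound the vertical disk over the essential arc from $c$ to itself. Then $\sigma$ is separating and misses $c_1\cup c_2$, and $i(\sigma,c)=i(\sigma,\delta)=2$.

Set $c'=T_\sigma(c)$ and $\delta'=T_\sigma(\delta)$. Since $T_\sigma$ extends over $H$, the curve $c'$ is parallel to a core of $H$. The exterior of that core in $H$ is a compression body $Z$, whose non-separating meridian is $\delta'$. We have $i(\delta',c)=i(\delta',\delta)=4$. The curves $c$ and $c'$ cobound a twice punctured torus $G$ in a collar of $\Sigma$ in $H$. It is made from a pair of pants in $\Sigma$ bounded by $c,c_1,c_2$, the image of that pair of pants under $T_\sigma$ at a deeper level, and vertical annuli over $c_1$ and $c_2$.

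Let $Y$ be the $4$-punctured sphere $\Sigma-(c\cup\delta)$. Infinitely many curves in $Y$ are separating in $\Sigma$. Each of them bounds a punctured torus containing $\delta$, so each is a meridian of $H$. Since $\delta'$ crosses $Y$, we can choose two of them, $\kappa$ and $\kappa'$, which are distinct and which both cross $\delta'$. For a large integer $k$, to be fixed below, let
$$\psi_n=(T_\kappa^kT_{\kappa'}^k)^n,\qquad K_n=\psi_n(c').$$
The map $\psi_n$ extends over $H$ and fixes $c$. So $K_n$ is parallel to a core of $H$, and has tunnel number at most one. It bounds $F_0\cup\psi_n(G)$, so its genus is at most two.

Form $V\cup(\Sigma\times[1,2n])\cup Z$. Drill out the annuli $c\times[1,2n]$ and $\delta\times[1,2n]$, the curves $\kappa\times\{i\}$ for $i$ odd, and the curves $\kappa'\times\{i\}$ for $i$ even. Call the result $M_n$. The exterior of $K_n$ is recovered from $M_n$ by filling the tori around $c$ and $\delta$ trivially, and the $2n$ other new tori with slope $\pm1/k$ relative to the framing given by $\Sigma$.

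Pairs of pants cut $M_n$ into pieces of three kinds:
\begin{itemize}
\item $V$, with the curves $c,\delta,\kappa$ marked;
\item $2n-1$ copies of $Y\times I$, with $\bdd Y$ marked, $\kappa$ marked at one end and $\kappa'$ marked at the other;
\item $Z$, with the curves $c,\delta,\kappa'$ marked.
\end{itemize}

\bigskip
{\bf Claim:} In the fundamental group of each piece, the marked curves are non-trivial, are not proper powers, and are pairwise non-conjugate up to inversion. In $Z$, none of them is conjugate into the group of the boundary torus.
\bigskip

{\bf Proof of Claim:} This is clear for $Y\times I$. For the other pieces we use the fact that a non-trivial commutator in a free group is not a proper power \cite{Sch}. The same then holds in $\pi_1Z=\Z^2*\Z$, since this group is residually free \cite{Bau}.

In $V$, the curve $\delta$ is primitive in homology, while $c$ and $\kappa$ are null-homologous. The curve $\kappa$ is a commutator. It is non-trivial, because it misses $\delta$ and $\delta$ meets every meridian of $V$. In the group of the figure-eight knot, $\kappa$ is trivial, while $c$ is the longitude and so is neither trivial nor a proper power. This proves the claim for $V$.

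In $Z$, every simple curve that crosses $\delta'$ essentially reads a cyclically reduced word in the free product. Indeed, a cancellation would come from an arc with both ends on one side of $\delta'$ that cuts off an annulus containing the other side. The two sides would then carry different numbers of endpoints. So $c$, $\delta$ and $\kappa'$ are non-trivial and are not conjugate into $\Z^2$.

The curve $c$ is primitive in $H_1(Z)$, while $\delta$ and $\kappa'$ are commutators in $\pi_1Z$. For $\delta$ this is because $\delta=T_\sigma^{-1}(\delta')$ is obtained from the trivial loop $\delta'$ by inserting two oppositely oriented copies of $\sigma$. Finally, $\kappa'$ is the commutator of $\delta$ with another element. Since $\pi_1Z$ is residually nilpotent, $\kappa'$ lies deeper in the lower central series than $\delta$, and so is not conjugate to $\delta^{\pm1}$. This proves the Claim.

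\bigskip

By the Claim, each piece is a pared manifold. The rest of its boundary consists of incompressible pairs of pants. So Thurston's uniformization theorem \cite{Mo} gives each piece a hyperbolic structure of finite volume in which the marked curves are parabolic and the pants are totally geodesic. These structures glue together to give a complete hyperbolic structure on $M_n$. All the middle pieces are isometric, so $\vol(M_n)\ge(2n-1)v$ for some fixed $v>0$.

Choose cusp neighborhoods in the pieces so that every marked curve has the same small length. These fit together to give disjoint cusp neighborhoods in $M_n$. The cusps around the copies of $\kappa$ and $\kappa'$ have finitely many shapes, counting their framings. So we can fix $k$, independent of $n$, for which the filling slopes on all of them have length at least $4\pi$. The cusps around $c$ and $\delta$ are each made of at least $2n$ parallel annuli of definite width, and their filling slopes cross every one of these annuli. So for large $n$ these slopes also have length at least $4\pi$.

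Futer, Kalfagianni and Purcell \cite[Theorem 1.1]{FKP} show that filling along slopes of length at least $\ell>2\pi$ gives a hyperbolic manifold whose volume is at least $(1-(2\pi/\ell)^2)^{3/2}$ times the original volume. Hence $K_n$ is hyperbolic, with volume at least $a_1n$. Hyperbolic knots of genus one and tunnel number one have bounded volume \cite{Sc}, so $K_n$ has genus exactly two when $n$ is large.

The relator of $K_n$ is $\psi_n(\delta')$. The class $\phi$ on $V$ is dual to $F_0$ for every $n$, so a single basis $t,b$ serves for all these knots. The word length of $\psi_n(\delta')$ in this basis grows at most exponentially with $n$, and it is an upper bound for $N$. Theorem \ref{floer} now gives $\log\dim\HFK(K_n,2)\le a_2n$.

The last assertion follows because Dehn filling does not increase simplicial volume.
\end{proof}

\begin{thebibliography}{EMR}

\bibitem[Ag]{Ag} I. Agol, Small 3-manifolds of large genus, \emph{Geom. Dedicata} 102 (2003), 53--64.

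\bibitem[Ba]{Ba} K. Baker, Surgery descriptions and volumes of Berge knots I: large volume Berge knots, \emph{J. Knot Theory Ramifications} 17 (2008), 1077--1097.

\bibitem[BJK]{BJK} K. Baker, J. Johnson and E. Klodginski, Tunnel number one, genus one fibered knots, \emph{Comm. Anal. Geom.} 17 (2009), 1--16.

\bibitem[Bau]{Bau} B. Baumslag, Residually free groups, \emph{Proc. London Math. Soc.} 17 (1967), 402--418.

\bibitem[BBM]{BBM} M. Bestvina, K.-U. Bux and D. Margalit, The dimension of the Torelli group, \emph{J. Amer. Math. Soc.} 23 (2010), 61--105.

\bibitem[Bri]{Bri} M. Brittenham, Bounding canonical genus bounds volume, preprint (1998); and Free genus one knots with large volume, \emph{Pacific J. Math.} 201 (2001), 61--82.

\bibitem[Bro]{Bro} J. Brock, The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores, \emph{J. Amer. Math. Soc.} 16 (2003), 495--535.

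\bibitem[Br]{Br} K. Brown, Trees, valuations, and the Bieri--Neumann--Strebel invariant, \emph{Invent. Math.} 90 (1987), 479--504.

\bibitem[EMR]{EMR} M. Eudave-Mu\~noz, F. Manjarrez-Guti\'errez and E. Ram\'irez-Losada, Classification of genus two knots which admit a $(1,1)$ decomposition, arXiv:1603.08418.

\bibitem[FST]{FST} S. Friedl, K. Schreve and S. Tillmann, Thurston norm via Fox calculus, \emph{Geom. Topol.} 21 (2017), 3759--3784.

\bibitem[FKP]{FKP} D. Futer, E. Kalfagianni and J. Purcell, Dehn filling, volume, and the Jones polynomial, \emph{J. Differential Geom.} 78 (2008), 429--464.

\bibitem[Ga1]{Ga1} D. Gabai, Foliations and the topology of 3-manifolds, \emph{J. Differential Geom.} 18 (1983), 445--503.

\bibitem[Ga3]{Ga3} D. Gabai, Foliations and the topology of 3-manifolds III, \emph{J. Differential Geom.} 26 (1987), 479--536.

\bibitem[GMM]{GMM} H. Goda, H. Matsuda and T. Morifuji, Knot Floer homology of $(1,1)$-knots, \emph{Geom. Dedicata} 112 (2005), 197--214.

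\bibitem[GT]{GT} H. Goda and M. Teragaito, Tunnel number one genus one non-simple knots, \emph{Tokyo J. Math.} 22 (1999), 99--103.

\bibitem[HS]{HS} A. Haas and P. Susskind, The geometry of the hyperelliptic involution in genus two, \emph{Proc. Amer. Math. Soc.} 105 (1989), 159--165.

\bibitem[Ha]{Ha} A. Hatcher, The cyclic cycle complex of a surface, preprint (2008).

\bibitem[Ir]{Ir} I. Irmer, Geometry of the homology curve complex, \emph{J. Topol. Anal.} 4 (2012), 335--359.

\bibitem[Ju1]{Ju1} A. Juh\'asz, Holomorphic discs and sutured manifolds, \emph{Algebr. Geom. Topol.} 6 (2006), 1429--1457.

\bibitem[Ju2]{Ju2} A. Juh\'asz, Floer homology and surface decompositions, \emph{Geom. Topol.} 12 (2008), 299--350.

\bibitem[La]{La} M. Lackenby, The volume of hyperbolic alternating link complements, \emph{Proc. London Math. Soc.} 88 (2004), 204--224.

\bibitem[Li]{Li} M. Linch, A comparison of metrics on Teichm\"uller space, \emph{Proc. Amer. Math. Soc.} 43 (1974), 349--352.

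\bibitem[Mo]{Mo} J. Morgan, On Thurston's uniformization theorem for three-dimensional manifolds, in \emph{The Smith Conjecture}, Academic Press, 1984, 37--125.

\bibitem[Pa]{Pa} A. Pajitnov, On the tunnel number and the Morse--Novikov number of knots, \emph{Algebr. Geom. Topol.} 10 (2010), 627--635.

\bibitem[Sc]{Sc} M. Scharlemann, There are no unexpected tunnel number one knots of genus one, \emph{Trans. Amer. Math. Soc.} 356 (2004), 1385--1442.

\bibitem[ST]{ST} M. Scharlemann and A. Thompson, Unknotting tunnels and Seifert surfaces, \emph{Proc. London Math. Soc.} 87 (2003), 523--544; arXiv:math/0010212.

\bibitem[Sch]{Sch} M.-P. Sch\"utzenberger, Sur l'\'equation $a^{2+n}=b^{2+m}c^{2+p}$ dans un groupe libre, \emph{C. R. Acad. Sci. Paris} 248 (1959), 2435--2436.

\bibitem[Th]{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

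\end{document}
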